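# Schur decompositions in semifinite von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a $\tau$-compact, locally log-integrable operator affiliated with a semifinite von Neumann algebra $\mathcal M$. We prove that $T=N+Q$, where $N$ is normal with the same Brown measure as $T$, and $Q$ is similar, through a $\tau$-measurable operator, to a bounded operator with spectrum $\{0\}$. The algebra $\mathcal M$ is not enlarged, and the decomposition can be made simultaneously for countably many commuting operators. This contains the decomposition theorems of Ringrose and of Dykema, Sukochev and Zanin. The conclusion is stronger even for one bounded operator in a II$_1$ factor. We also construct Haagerup–Schultz projections in this generality, and prove a conjecture of Dykema, Sukochev and Zanin on unbounded operators whose Brown measure is concentrated at $0$.

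## 1. Introduction

Let $\mathcal M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\mathcal S$ be the $*$-algebra of $\tau$-measurable operators, and let $\mu_t(A)$ be the generalized singular numbers of $A\in\mathcal S$. Put
$$\mathcal L=\Big\{A\in\mathcal S:\int_0^1\log^+\mu_t(A)\,dt<\infty\Big\},\qquad \mathcal K=\Big\{A\in\mathcal L:\lim_{t\to\infty}\mu_t(A)=0\Big\}.$$
Equivalently, $A\in\mathcal K$ if and only if $\tau(\log^+(|A|/r))<\infty$ for all $r>0$. For $B(H)$ with its usual trace, $\mathcal K$ consists of all compact operators. If $\tau(1)<\infty$, then $\mathcal K=\mathcal L\supseteq\mathcal M$ is the full domain of the Brown measure in [HS1].

A projection $p\in\mathcal M$ is *$A$-invariant* if $Ap=pAp$. For a projection $f\in\mathcal M$, write $A_f=fAf$, regarded as affiliated with $(f\mathcal Mf,\tau)$. If $\tau(f)<\infty$ and $A\in\mathcal L$, let $\beta(A_f)$ be its Brown measure, normalized to have mass $\tau(f)$. Define the Brown measure of $A$ on $\mathbb C^\times=\mathbb C\setminus\{0\}$ by
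$$\nu_A(\Omega)=\sup\{\beta(A_q)(\Omega): q\text{ is $A$-invariant},\ \tau(q)<\infty\}.$$
If $\tau(1)<\infty$, this is the restriction of $\beta(A)$ to $\mathbb C^\times$, and it determines $\beta(A)$. For a compact operator in $B(H)$, it counts nonzero eigenvalues with algebraic multiplicity. Remark 5.3 shows that the usual properties of Brown measure force this definition on $\mathcal K$.

### Previous results

* Ringrose [Ri] proved that every compact operator is the sum of a normal operator with the same nonzero eigenvalues and a quasinilpotent operator.
* For $\tau(1)<\infty$ and **bounded** $T$, Haagerup and Schultz [HS2] constructed invariant projections that split the Brown measure. Using these, Dykema, Sukochev and Zanin [DSZ1] proved that $T=N+Q$, with $N$ normal, $\beta(N)=\beta(T)$, and $|Q^n|^{1/n}\to0$ strongly. Charlesworth, Dykema, Sukochev and Zanin [CDSZ] extended this to finite commuting tuples of bounded operators.
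* For $\tau(1)<\infty$ and **unbounded** $T\in\mathcal L$, Dykema, Sukochev and Zanin [DSZ2, Theorems 1.1 and 1.2] constructed the projections in an ultrapower of $\mathcal M*L(\mathbb F_4)$. For $\mathcal M$ with separable predual, they obtained $T=N+Q$ over a larger algebra, with $\beta(Q)$ concentrated at $0$. They conjectured [DSZ2, §2.4 of the arXiv version] that this last condition is equivalent to $|Q^n|^{1/n}\to0$ in measure.
* For $\tau(1)=\infty$, Brown measures are studied in [Br] and [DK]. The multiplicative ergodic theorem of Bowen, Hayes and Lin [BHL] gives invariant subspaces for invertible $T$ with $\log|T|\in L^2$. When the trace is infinite, no such operator is $\tau$-compact. I know of no earlier Schur decomposition for the $\tau$-compact operators of a II$_\infty$ factor.

If no relation between $N$ and the Brown measure of $T$ is required, every element of a finite factor is normal plus nilpotent [WFY]. Here that relation is kept.

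### Results

**Theorem A.** *Every $T\in\mathcal K$ can be written as $T=N+Q$, with $N,Q\in\mathcal K$, so that the following hold.*

(a) *There is a chain $\mathcal C\subset\mathcal M$ of $T$-invariant projections such that $N$ is affiliated with the abelian algebra $W^*(\mathcal C)$. In particular, $N$ is normal.*

(b) *$\tau(1_\Omega(N))=\nu_T(\Omega)$ for every Borel set $\Omega\subset\mathbb C^\times$. Moreover, $\int_0^t\log\mu_s(N)\,ds\le\int_0^t\log\mu_s(T)\,ds$ for all $t>0$.*

(c) *For every $\varepsilon>0$ there is a projection $e\in\mathcal M$ with $\tau(1-e)\le\varepsilon$ and $\|Q^ne\|^{1/n}\to0$.*

(d) *There is $X\in\mathcal S$ with $X\ge1$ such that $XQX^{-1}$ is bounded and has spectrum $\{0\}$.*

*More generally, let $T_1,T_2,\ldots\in\mathcal K$ commute. There are one chain $\mathcal C$ and operators $N_1,N_2,\ldots$ such that these conclusions hold for $T=g(T_1,T_2,\dots)$ and $N=g(N_1,N_2,\dots)$, for every polynomial $g$ without constant term.*

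**Theorem B.** *Let $T\in\mathcal K$ and let $\Omega$ be a Borel set with $0\notin\overline\Omega$. There is a unique $T$-invariant projection $P=P(T,\Omega)\in\mathcal M$ of finite trace with $\beta(T_P)=\nu_T|_\Omega$. It satisfies $\nu_{T_{1-P}}=\nu_T|_{\mathbb C^\times\setminus\Omega}$, and it is invariant under every element of $\mathcal S$ that commutes with $T$.*

*If $\tau(1)<\infty$, the same holds for every Borel set $\Omega\subset\mathbb C$, with the defining condition $\beta(T_P)=\beta(T)|_\Omega$.*

**Theorem C.** *For $Q\in\mathcal K$ the following are equivalent:* (i) *$\nu_Q=0$;* (ii) *$|Q^n|^{1/n}\to0$ in measure;* (iii) *property* (c) *above;* (iv) *property* (d) *above.*

These results go beyond the previous ones in four ways.

1. The trace may be infinite.
2. For unbounded operators, neither a larger algebra nor separability is needed, and commuting families are allowed.
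3. Properties (c) and (d) are statements in operator norm. They strengthen the conclusion of [DSZ1] already for bounded $T$ in a II$_1$ factor. In that case $\|N\|\le\|T\|$ by (b), so $N,Q\in\mathcal M$.
4. The equivalence (i)$\Leftrightarrow$(ii) proves the conjecture of [DSZ2].

For $\mathcal M=B(H)$, taking $\varepsilon<1$ in (c) forces $e=1$ and recovers Ringrose's decomposition. In general one can take neither $e=1$ nor $X$ bounded. Indeed, embed $\bigoplus_nM_n(\mathbb C)$ in a II$_1$ factor and let $T$ be the direct sum of the nilpotent Jordan blocks. Then (b) forces $N=0$, while $\|T^n\|=1$ for all $n$.

### Method

We do not use [HS2], free probability or ultrapowers. The invariant projections come from the decreasing iteration
$$Y\longmapsto TY(1+Y)^{-1}T^*.$$
This is the Riccati recursion of the Kalman filter without model noise. In finite dimensions it is known to collapse onto the unstable subspace; see [BG]. Property (c) comes from a maximal inequality for powers, and (d) from a weighted form of Rota's similarity construction [Ro]. Building $N$ from finer and finer chains, and using the determinant inequality of Lemma 6.1, are ideas from [DSZ1].

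## 2. Preliminaries

### Singular numbers

We use the following facts from [FK]. The algebra $\mathcal S$ is a complete topological $*$-algebra in the measure topology. The numbers $\mu_t(A)=\inf\{\|Ae\|:\tau(1-e)\le t\}$ are monotone on positive operators. They satisfy $\mu_t(A)=\mu_t(A^*)$ and
$$\mu_{s+t}(A+B)\le\mu_s(A)+\mu_t(B),\qquad \mu_{s+t}(AB)\le\mu_s(A)\mu_t(B).$$
The function $\mu(A)$ has the same distribution as $|A|$. We have $A_n\to0$ in measure if and only if $\mu_t(A_n)\to0$ for all $t>0$. If $A_n\to A$ in measure, then $\mu_t(A_n)\to\mu_t(A)$ for almost every $t$.

It follows that $\mathcal L$ is a $*$-algebra, that $\mathcal K$ is an ideal in it, and that for projections $e,f$,
$$\mu_{s+\tau(1-e)+\tau(1-f)}(A)\le\mu_s(eAf).\tag{1}$$

For $A\in\mathcal L$ put $L_t(A)=\int_0^t\log\mu_s(A)\,ds\in[-\infty,\infty)$. Note that $\limsup_{t\to0}L_t(A)\le0$. Horn's inequality states that
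$$L_t(AB)\le L_t(A)+L_t(B).\tag{2}$$
For bounded operators this is in [FK, Theorem 4.2]. For $A,B\in\mathcal L$, let $e_n=1_{[0,n]}(|A^*|)$, $f_n=1_{[0,n]}(|B|)$ and $\varepsilon_n=\tau(1-e_n)+\tau(1-f_n)$, so that $\varepsilon_n\to0$. The bounded case and (1) give
$$\int_{\varepsilon_n}^t\log\mu_s(AB)\,ds\le L_{t-\varepsilon_n}(A)+L_{t-\varepsilon_n}(B),$$
and (2) follows as $n\to\infty$.

**Lemma 2.1.** *If $T\in\mathcal K$ and $1\ge Z_n\downarrow0$ in $\mathcal M$, then $TZ_n\to0$ in measure.*

*Proof.* Given $\varepsilon>0$, choose $R>\varepsilon$ with $\tau(1_{(R,\infty)}(|T|))\le\varepsilon$. The operator $T_0=T1_{(\varepsilon,R]}(|T|)$ is bounded and has support of finite trace. By normality, $\|T_0Z_n\|_2^2\le\tau(T_0Z_nT_0^*)\to0$. Hence $\mu_{2\varepsilon}(TZ_n)\le\varepsilon+\mu_\varepsilon(T_0Z_n)\to\varepsilon$. ∎

### Invariant projections

The $A$-invariant projections are closed under arbitrary joins. Indeed, if $q=\bigvee p_i$, then $(1-q)Ap_i=0$ for all $i$, so $(1-q)Aq=0$. Taking adjoints and complements gives the same for meets.

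If $p\le q$ are invariant, we call $f=q-p$ a *block*. The map $A\mapsto A_f$ is multiplicative on operators that leave $p$ and $q$ invariant. If $e\le f$ is $A_f$-invariant, then $p+e$ is $A$-invariant.

### Brown measure for a finite trace

Suppose $\tau(1)<\infty$, and put $D(A)=\tau(\log|A|)=L_{\tau(1)}(A)$. We use these results from [HS1], valid for $A,B\in\mathcal L$.

* **(B1)** $D(AB)=D(A)+D(B)$ (Proposition 2.5).
* **(B2)** $\beta(A)$ is the unique positive measure of mass $\tau(1)$ for which $\log^+|z|$ is integrable and $D(A-\lambda)=\int\log|z-\lambda|\,d\beta(A)(z)$ for all $\lambda\in\mathbb C$ (Theorem 2.7).
* **(B3)** If $p$ is $A$-invariant, then $D(A)=D(A_p)+D(A_{1-p})$ and $\beta(A)=\beta(A_p)+\beta(A_{1-p})$ (Proposition 2.24).
* **(B4)** The Brown measures of $rA+\lambda$ for $r>0$, of $A^n$, and of $A^{-1}$ when $A^{-1}\in\mathcal L$, are the corresponding images of $\beta(A)$. Also $\int\log^+|z|\,d\beta(A)\le\tau(\log^+|A|)$ (Propositions 2.14–2.16 and Lemma 2.20).

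In particular, for bounded $A$ the measure $\beta(A)$ is concentrated on $\{|z|\le\|A\|\}$. For normal $A$ it is the spectral distribution. On the zero corner we set $D=0$ and $\beta=0$.

## 3. Norm bounds for powers

For $A\in\mathcal L$ define
$$\rho(A)=\sup_{t>0}\ \limsup_{n\to\infty}\mu_t(A^n)^{1/n}\in[0,\infty].$$
Thus $\rho(A)=0$ means exactly that $|A^n|^{1/n}\to0$ in measure. Clearly $\rho(A^*)=\rho(A)$, and $\rho(A_f)\le\rho(A)$ for every block $f$.

**Lemma 3.1 (maximal inequality).** *Let $V\in\mathcal L$ and $t>0$ satisfy $2L_t(V)+t\log2<0$. Then there is a projection $e$ with $\tau(1-e)\le t$ and $\|V^ne\|\le\sqrt2$ for all $n\ge0$.*

*Proof.* Let $G_n=\sum_{k=0}^n|V^k|^2$. Then $1\le G_n\le G_{n+1}=1+V^*G_nV$.

Suppose that $\mu_t(V^*G_nV)>1$. Then $t<\tau(1)$, so $L_t(G_n)$ is finite. Also $\mu_s(G_{n+1})\le2\mu_s(V^*G_nV)$ for $s\le t$. By (2),
$$L_t(G_n)\le L_t(G_{n+1})\le t\log2+2L_t(V)+L_t(G_n)<L_t(G_n),$$
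a contradiction. Hence $\mu_t(G_n)\le2$ for all $n$, that is, $\tau(1_{[0,1/2)}(G_n^{-1}))\le t$.

Let $Z$ be the strong limit of the decreasing sequence $G_n^{-1}$. If $\psi$ is continuous on $[0,1]$ and $0\le\psi\le1_{[0,1/2)}$, then $\psi(G_n^{-1})\to\psi(Z)$ strongly. Lower semicontinuity of $\tau$ gives $\tau(\psi(Z))\le t$. Therefore $e=1_{[1/2,1]}(Z)$ satisfies $\tau(1-e)\le t$. Since $e\le2Z\le2G_n^{-1}$,
$$\|V^ne\|^2\le\|G_n^{1/2}e\|^2=\|G_n^{1/2}eG_n^{1/2}\|\le2.\qquad∎$$

**Proposition 3.2.** *Let $A\in\mathcal L$ with $\rho(A)<\infty$, and let $\varepsilon>0$. There is a projection $e$ with $\tau(1-e)\le\varepsilon$ such that every $A^ne$ is bounded and $\limsup_n\|A^ne\|^{1/n}\le\rho(A)$.*

*Proof.* Fix $a>\rho(A)$, $\theta>1$ and $t>0$. Put $B=A/a$ and choose $\kappa$ with $\rho(B)<\kappa<1$. Choose $s\in(0,t)$ with $L_s(B)+(t-s)\log\kappa<0$. For large $n$,
$$L_t(B^n)\le L_s(B^n)+(t-s)\log\mu_s(B^n)\le n\big(L_s(B)+(t-s)\log\kappa\big).$$
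So Lemma 3.1 applies to $V=B^m$ for some $m$. Let $e'$ be the resulting projection.

To handle the intermediate powers, put $W=\sum_{j=0}^{m-1}|B^j|^2\in\mathcal L$ and $g_k=1_{[0,K\theta^{2k}]}(W)$ for $k\ge0$. Then
$$\sum_{k\ge0}\tau(1-g_k)\le\int_{\{s:\,\mu_s(W)>K\}}\Big(1+\frac{\log(\mu_s(W)/K)}{2\log\theta}\Big)ds,$$
which is at most $t$ if $K$ is large enough. Let $e_k$ be the kernel projection of $(1-g_k)V^k$. Then $\tau(1-e_k)\le\tau(1-g_k)$.

The projection $e=e'\wedge\bigwedge_ke_k$ has $\tau(1-e)\le2t$. For $0\le j<m$ and $k\ge0$,
$$\|B^{km+j}e\|=\|B^jg_kV^ke\|\le\sqrt{2K}\,\theta^k.$$
Thus $\limsup\|A^ne\|^{1/n}\le a\theta$. Finally, take the meet of the projections obtained from sequences $a_i\downarrow\rho(A)$, $\theta_i\downarrow1$ and $t_i$ with $\sum2t_i\le\varepsilon$. ∎

**Corollary 3.3.** *If $A,B\in\mathcal L$ commute and $\rho(A),\rho(B)<\infty$, then $\rho(AB)\le\rho(A)\rho(B)$ and $\rho(A+B)\le\rho(A)+\rho(B)$.*

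*Proof.* The first inequality follows from $\mu_{2t}(A^nB^n)\le\mu_t(A^n)\mu_t(B^n)$.

For the second, let $a>\rho(A)$, $b>\rho(B)$ and $t>0$. Proposition 3.2, applied to $A$ and $B^*$, gives projections $e,f$ whose complements have trace at most $t$, and a constant $C$, with $\|A^ne\|\le Ca^n$ and $\|fB^n\|\le Cb^n$ for all $n\ge0$. By (1) and the binomial formula,
$$\mu_{2t}((A+B)^n)\le\|f(A+B)^ne\|\le C^2(a+b)^n.\qquad∎$$

**Proposition 3.4.** *Conditions* (ii), (iii) *and* (iv) *of Theorem C are equivalent for every $Q\in\mathcal L$.*

*Proof.* Proposition 3.2 gives (ii)$\Rightarrow$(iii). The converse follows from $\mu_\varepsilon(Q^n)\le\|Q^ne\|$. If (iv) holds and $Q_0=XQX^{-1}$, then $\mu_t(Q^n)\le\|Q_0^n\|\,\mu_t(X)$, which gives (ii).

Assume (iii). Choose projections $e_j$ with $\tau(1-e_j)\le1/j$ and $\|Q^ne_j\|^{1/n}\to0$. By a diagonal argument there are numbers $1\le c_n\uparrow\infty$ with $c_n\|Q^ne_j\|^{1/n}\to0$ for every $j$. Put $w_0=1$ and $w_n=c_n^n$, so that $w_nw_k\le w_{n+k}$. The series
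$$G=\sum_{n\ge0}w_n^2|Q^n|^2$$
is Cauchy in norm after compression by any $e_j$. By (1) it converges in measure, and $G\ge1$. Moreover,
$$Q^{*k}GQ^k=\sum_nw_n^2|Q^{n+k}|^2\le w_k^{-2}G.$$
With $X=G^{1/2}$ we obtain $\|(XQX^{-1})^k\|\le c_k^{-k}$ for all $k\ge1$. This proves (iv). ∎

## 4. Brown measure and invariant projections

**Lemma 4.1.** *Let $A,B\in\mathcal L$ and $X\in\mathcal S$ satisfy $AX=XB$. Suppose that the left support $f$ and the right support $e$ of $X$ have finite trace. Then $f$ is $A$-invariant, $1-e$ is $B$-invariant, and $\beta(A_f)=\beta(B_e)$.*

*Proof.* The invariance follows from $(1-f)AX=0$ and $XB(1-e)=0$. Consequently $A_fX=XB_e$. Use the polar part of $X$ to identify the two corners. Since the trace of $e$ is finite, $|X|$ has a measurable inverse in that corner. We may therefore assume that $0<a=\tau(1)<\infty$ and $A=XBX^{-1}$.

For $0<\varepsilon<a/2$, we have $\mu_{s+2\varepsilon}(A^n)\le C\mu_s(B^n)$ with $C=\mu_\varepsilon(X)\mu_\varepsilon(X^{-1})$. By (B1) and (2),
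$$nD(A)=L_a(A^n)\le nL_{2\varepsilon}(A)+(a-2\varepsilon)\log C+nL_{a-2\varepsilon}(B).$$
Divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. This gives $D(A)\le D(B)$, and equality follows by symmetry. The same applies to $A-\lambda$ and $B-\lambda$, so (B2) finishes the proof. ∎

For $T\in\mathcal L$, the measures $\beta(T_q)$, with $q$ invariant of finite trace, form an upward directed family by (B3). Hence $\nu_T$ is a measure. By (B4) it satisfies Weyl's inequality
$$\int\log^+(|z|/r)\,d\nu_T\le\tau(\log^+(|T|/r))\qquad(r>0).\tag{3}$$

**Lemma 4.2.** *Let $T\in\mathcal L$, and let $p,q$ be $T$-invariant with $\tau(q)<\infty$. Then*
$$\nu_T\le\nu_{T_p}+\nu_{T_{1-p}}.\tag{4}$$
*If also $\tau(p)<\infty$, then equality holds in* (4)*, and*
$$\beta(T_{p\wedge q})+\beta(T_{p\vee q})=\beta(T_p)+\beta(T_q).\tag{5}$$

*Proof.* The operator $X=(1-p)q$ satisfies $T_{1-p}X=(1-p)Tq=XT_q$. Its right support is $q-p\wedge q$ and its left support is $p\vee q-p$. By Lemma 4.1 and (B3),
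$$\beta(T_q)=\beta(T_{p\wedge q})+\beta(T_{p\vee q-p}).$$
The two projections on the right have finite trace and are invariant for $T_p$ and $T_{1-p}$, respectively. Taking the supremum over $q$ gives (4).

If $\tau(p)<\infty$, adding $\beta(T_p)$ to both sides gives (5). In that case, for every $T_{1-p}$-invariant $q'$ of finite trace, $\beta(T_{p+q'})=\beta(T_p)+\beta(T_{q'})$. This gives the reverse inequality in (4). ∎

**Lemma 4.3.** *For $T\in\mathcal L$, the measure $\nu_T$ vanishes on $\{|z|>\rho(T)\}$.*

*Proof.* By scaling, it suffices to show that $\rho(T)<1$ implies $\int\log^+|z|\,d\beta(T_q)=0$ for every invariant $q$ of finite trace.

Fix $s>0$ and choose $n$ with $\mu_s(T^n)\le1$. Then $\tau(\log^+|T^n|)=L_t(T^n)$ for some $t\in[0,s]$. By (B4) and (2),
$$\int\log^+|z|\,d\beta(T_q)\le\frac1n\tau(\log^+|T^n|)\le L_t(T)\le\int_0^s\log^+\mu_x(T)\,dx.$$
Let $s\to0$. ∎

## 5. The Riccati iteration

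**Proposition 5.1.** *Let $T\in\mathcal K$ and $r>0$. There is a $T$-invariant projection $p\in\mathcal M$ of finite trace such that $\beta(T_p)$ is concentrated on $\{|z|\ge r\}$ and $\rho(T_{1-p})\le r$.*

*Proof.* We may take $r=1$. Let $\varphi(y)=y/(1+y)$ and define
$$X_0=1,\qquad Y_n=TX_{n-1}T^*,\qquad X_n=\varphi(Y_n)=1-(1+Y_n)^{-1}.$$

*Step 1: a fixed point.* We have $X_1\le X_0$, and $\varphi$ preserves the operator order. By induction, both sequences decrease. Let $X\in\mathcal M$ be the strong limit of $X_n$, and put $Y=TXT^*$. By Lemma 2.1, $Y_n\to Y$ in measure.

Since $Y\le Y_n$ for all $n$, we have $\varphi(Y)\le X$. Therefore
$$0\le X-\varphi(Y)\le\varphi(Y_n)-\varphi(Y)=(1+Y)^{-1}(Y_n-Y)(1+Y_n)^{-1}.$$
The right side tends to $0$ in measure, so $X=\varphi(Y)$. Let $p$ be the common support of $X$ and $Y$.

*Step 2: $p$ has finite trace.* If $t<\tau(p)$, then $L_t(X)$ is finite. From $X\le Y=TXT^*$ and (2),
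$$L_t(X)\le L_t(Y)\le2L_t(T)+L_t(X).$$
Thus $L_t(T)\ge0$. But $L_t(T)<0$ for large $t$, because $\mu_t(T)\to0$. Hence $\tau(p)<\infty$. Since $Y\in\mathcal L$, the number
$$h=\tfrac12\tau(\log(1+Y))\ge0$$
is finite.

*Step 3: the restriction to $p$.* Polar decomposition gives $TX^{1/2}=Y^{1/2}U$, with $UU^*=p$ and $U^*U\le p$. Since $\tau(p)<\infty$, the operator $U$ is a unitary of $p\mathcal Mp$. Thus
$$TX^{1/2}=X^{1/2}C,\qquad C=(1+Y)^{1/2}U=pCp.$$
By Lemma 4.1, $p$ is $T$-invariant and $\beta(T_p)=\beta(C_p)$. The inverse of $C_p$ is a contraction. By (B4), $\beta(T_p)$ is therefore concentrated on $\{|z|\ge1\}$. Also
$$D(T_p)=D(C_p)=h.\tag{6}$$

*Step 4: $h$ bounds the growth of the powers of $T$.* In the same way, $TX_{n-1}^{1/2}=X_n^{1/2}C_n$, where $C_n=(1+Y_n)^{1/2}U_n$ and $U_n$ is a partial isometry. Since $X_0=1$, induction gives
$$T^n=X_n^{1/2}C_n\cdots C_1.$$
By (2),
$$L_t(T^n)\le\frac12\sum_{k=1}^n\int_0^t\log(1+\mu_s(Y_k))\,ds.$$
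We have $\mu_s(Y_k)\to\mu_s(Y)$ almost everywhere, and $\mu_s(Y_k)\le\mu_s(T)^2$. Dominated convergence yields
$$\limsup_{n\to\infty}\frac1nL_t(T^n)\le h\qquad(t>0).\tag{7}$$
If $q$ is invariant of finite trace, then $nD(T_q)=D((T^n)_q)\le L_{\tau(q)}(T^n)$. Consequently
$$D(T_q)\le h.\tag{8}$$

*Step 5: the quotient.* Apply Steps 1–4 to $T'=T_{1-p}$ in its corner, obtaining $p'$ and $h'\ge0$. The projection $p+p'$ is $T$-invariant and has finite trace. By (B3), (6) and (8),
$$h+h'=D(T_{p+p'})\le h.$$
Thus $h'=0$. Since $t\log\mu_t((T')^n)\le L_t((T')^n)$, inequality (7) for $T'$ gives $\rho(T')\le1$. ∎

**Corollary 5.2.** *With $T,r,p$ as above, $\nu_T=\beta(T_p)$ on $\{|z|>r\}$. In particular, $\nu_T$ is finite on that set. Moreover,*
$$\rho(T)=\inf\{s>0:\nu_T(\{|z|>s\})=0\}.$$

*Proof.* The first assertion follows from Lemmas 4.2 and 4.3. Lemma 4.3 also gives the inequality $\ge$ in the formula. Conversely, suppose $\nu_T(\{|z|>s\})=0$ and take any $r>s$. Then $\beta(T_p)=0$, so $p=0$ and $\rho(T)\le r$. ∎

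**Proof of Theorem C.** By Corollary 5.2, $\nu_Q=0$ if and only if $\rho(Q)=0$. Now apply Proposition 3.4. ∎

**Remark 5.3.** Consider any notion of Brown measure on $\mathbb C^\times$ that agrees with $\beta$ on finite corners, is additive along invariant projections, is compatible with powers, and satisfies (3). The proof of Lemma 4.3 shows that it gives $T_{1-p}$ no mass on $\{|z|>r\}$. So it coincides with $\nu_T$ for every $T\in\mathcal K$ on which it is defined.

**Proof of Theorem B.** Write $\beta_q=\beta(T_q)$ for invariant $q$ of finite trace.

*Existence when $\tau(1)<\infty$.* Put $\beta=\beta(T)$. Call a Borel set $\Omega$ *good* if $\beta_q=\beta|_\Omega$ for some invariant $q$.

Suppose $\beta_p=\beta|_\Omega$ and $\beta_q=\beta|_{\Omega'}$. By (B3), $\beta_{p\wedge q}\le\beta|_{\Omega\cap\Omega'}$. By (5), the measure $\beta_{p\vee q}\le\beta$ is concentrated on $\Omega\cup\Omega'$, so $\beta_{p\vee q}\le\beta|_{\Omega\cup\Omega'}$. Again by (5), the sum of these two inequalities is an equality. Hence both are equalities.

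If invariant projections $q_n$ increase or decrease to $q$, then $\|\beta_{q_n}-\beta_q\|=|\tau(q_n)-\tau(q)|\to0$ in total variation, by (B3). Good sets are therefore closed under countable unions and countable intersections.

Proposition 5.1, applied to $T-\lambda$, and Lemma 4.3 show that $\{|z-\lambda|>r\}$ is good whenever its boundary circle is $\beta$-null. Every open set is a countable union of closed discs with null boundaries, so every closed set is good. Every Borel set agrees, up to a null set, with a countable union of closed sets. So every Borel set is good.

*Existence in general.* Choose $r>0$ with $\Omega\subset\{|z|>r\}$, and take $p$ from Proposition 5.1. Apply the finite case to $T_p$. By Corollary 5.2, the resulting $P\le p$ satisfies $\beta_P=\nu_T|_\Omega$. The formula for $\nu_{T_{1-P}}$ follows from equality in (4).

*Maximality and uniqueness.* Let $q$ be invariant of finite trace, with $\beta_q$ concentrated on $\Omega$. By (5), $\beta_{P\vee q}$ is concentrated on $\Omega$. It is dominated there by $\nu_T$, or by $\beta(T)$ in the finite case. Hence $\tau(P\vee q)\le\tau(P)$, so $q\le P$. Uniqueness follows by comparing traces.

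*Commuting operators.* Let $V\in\mathcal S$ commute with $T$. Then $T(VP)=(VP)(TP)$. Let $f$ and $e\le P$ be the left and right supports of $VP$. By Lemma 4.1, both $f$ and $P-e$ are $T$-invariant, and $\beta_f=\beta(T_e)\le\beta_P$. Maximality gives $f\le P$, that is, $VP=PVP$. ∎

**Remark 5.4.** If $T\in\mathcal K$ is bounded and $\mathcal M\subset B(H)$, these projections are hyperinvariant, as in [HS2]. Let $V\in B(H)$ be a contraction commuting with $T$. Hansen's inequality [Ha] gives $V\varphi(Y_n)V^*\le\varphi(VY_nV^*)$. By induction, $VX_nV^*\le X_n$. Hence $VXV^*\le X$, so $V$ leaves the support of $X$ invariant. Each $P(T,\Omega)$ was obtained from such supports by restriction, joins and meets.

## 6. The decomposition

### 6.1. Removing the diagonal

In this subsection $\tau(1)<\infty$. For $A\in\mathcal L$ and $\delta>0$ put
$$D_\delta(A)=\tfrac12\tau(\log(|A|^2+\delta)).$$
This decreases to $D(A)$ as $\delta\downarrow0$. For bounded operators, the next inequality appears in [DSZ1, §4].

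**Lemma 6.1.** *If $p$ is $A$-invariant, then $D_\delta(A_p)+D_\delta(A_{1-p})\le D_\delta(A)$.*

*Proof.* Write $A=\begin{pmatrix}a&b\\0&c\end{pmatrix}$ and $k=\delta+a^*a$. Then
$$\delta+A^*A=R^*\begin{pmatrix}k&0\\0&\delta+c^*c+b^*(1-ak^{-1}a^*)b\end{pmatrix}R,\qquad R=\begin{pmatrix}1&k^{-1}a^*b\\0&1\end{pmatrix}.$$
All entries lie in $\mathcal L$. We have $D(R)=0$ by (B3), and $1-ak^{-1}a^*\ge0$. The claim follows from (B1), (B3) and the monotonicity of $D$ on positive operators. ∎

Brown measure is not continuous in norm, so a limit of diagonal approximations needs a separate argument.

**Lemma 6.2.** *Let $A\in\mathcal L$ and $N\in\mathcal M$. Suppose that for each $\delta>0$ there are $A$-invariant projections $0=q_0<\dots<q_m=1$ commuting with $N$, and scalars $c_f$ for the blocks $f=q_l-q_{l-1}$, such that*
$$\rho(A_f-c_f)\le\delta,\qquad\|N_f-c_f\|\le\delta.$$
*Then $\beta(A)=\beta(N)$, and $\beta(A-N)$ is concentrated at $0$.*

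*Proof.* Both $\beta(A_f)$ and $\beta(N_f)$ have mass $\tau(f)$. By Lemma 4.3 and (B4), both are concentrated on $\{|z-c_f|\le\delta\}$. Sum over $f$, integrate a compactly supported continuous function, and let $\delta\to0$. This gives $\beta(A)=\beta(N)$.

Now take $\delta\le1$ and put $R=\|N\|+2$, so that $|c_f|+1\le R$. Write $d\lambda$ for planar Lebesgue measure. For an operator $B$ of class $\mathcal L$ in any corner, put
$$\Phi_\delta(B)=\int_{|\lambda|\le R}\big(D_\delta(B-\lambda)-D(B-\lambda)\big)\,d\lambda.$$
The integrand is nonnegative. It is integrable, because $D_\delta(B-\lambda)$ is continuous in $\lambda$ and $D(B-\lambda)$ is locally integrable by (B2). Lemma 6.1, (B3) and dominated convergence give
$$\sum_f\Phi_\delta(A_f)\le\Phi_\delta(A)\longrightarrow0\qquad(\delta\to0).\tag{9}$$
The upper bound here does not depend on the chain.

Apply the inequality $|B+E|^2\le(1+\delta)|B|^2+(1+\delta^{-1})|E|^2$ with $E=c_f-N_f$. It gives
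$$|A_f-N_f-\lambda|^2\le(1+\delta)\big(|A_f-c_f-\lambda|^2+\delta\big).$$
By (B3), it follows that
$$D(A-N-\lambda)\le\tfrac\delta2\tau(1)+\sum_fD_\delta(A_f-c_f-\lambda).\tag{10}$$

Let
$$u(z)=\int_{|\lambda|\le1}\log|z-\lambda|\,d\lambda=\begin{cases}\frac\pi2(|z|^2-1),&|z|\le1,\\ \pi\log|z|,&|z|\ge1.\end{cases}$$
By (B2) and Fubini's theorem, $\int_{|\lambda|\le1}D(B-\lambda)\,d\lambda=\int u\,d\beta(B)$. Integrate (10) over the unit disc. The unit disc centred at $c_f$ lies in $\{|\lambda|\le R\}$, so
$$\begin{aligned}\int u\,d\beta(A-N)&\le\tfrac{\pi\delta}2\tau(1)+\sum_f\Big(\int u\,d\beta(A_f-c_f)+\Phi_\delta(A_f)\Big)\\&\le\tfrac{\pi\delta}2\tau(1)+\tau(1)u(\delta)+\Phi_\delta(A).\end{aligned}$$
Letting $\delta\to0$ and using (9), we get $\int u\,d\beta(A-N)\le\tau(1)u(0)$. Since $u(z)>u(0)$ for all $z\ne0$, the measure $\beta(A-N)$ is concentrated at $0$. ∎

### 6.2. Finite trace and bounded Brown support

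Write $\mathbf T=(T_1,T_2,\dots)$ and $\mathbf N=(N_1,N_2,\dots)$.

**Proposition 6.3.** *Let $\tau(1)<\infty$, and let $T_1,T_2,\ldots\in\mathcal L$ commute, with $\rho(T_i)<\infty$ for all $i$. There are a chain $\mathcal C$ of projections invariant under every $T_i$, containing $0$ and $1$, and operators $N_i\in W^*(\mathcal C)$ with $\|N_i\|\le\rho(T_i)$, with the following property. For every polynomial $g$,*
$$\beta(g(\mathbf T))=\beta(g(\mathbf N)),\qquad\beta(g(\mathbf T)-g(\mathbf N))\text{ is concentrated at }0.$$

*Proof.* We construct finite chains $\{0,1\}\subset\mathcal C_1\subset\mathcal C_2\subset\cdots$ of jointly invariant projections. Let $F_n$ be the set of differences of consecutive members of $\mathcal C_n$. We require that
$$\operatorname{diam}\operatorname{supp}\beta((T_i)_f)\le2^{-n}\qquad(f\in F_n,\ i\le n).\tag{11}$$

Consider a block $f=q'-q$ of a jointly invariant chain and an index $i$. By Lemma 4.3, the support of $\beta((T_i)_f)$ is compact. Partition it into Borel sets $\Omega_1,\dots,\Omega_m$ of diameter at most $2^{-n}$. Insert into the chain the projections
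$$q+P\big((T_i)_f,\ \Omega_1\cup\dots\cup\Omega_l\big),\qquad1\le l\le m.$$
The operators $(T_j)_f$ commute, so Theorem B shows that these projections are jointly invariant. On each new block, the Brown measure of the compression of $T_i$ is concentrated on a single $\Omega_l$. By (B3), further refinement can only shrink these supports. Doing this for every block, successively for $i=1,\dots,n$, gives (11).

For $f\in F_n$ and $i\le n$, choose $c_{f,i}\in\operatorname{supp}\beta((T_i)_f)$. Then $|c_{f,i}|\le\rho(T_i)$. If $m\ge n$ and $f'\in F_m$ lies under $f$, then $|c_{f',i}-c_{f,i}|\le2^{-n}$. Hence the norm limit
$$N_i=\lim_{n\to\infty}\sum_{f\in F_n}c_{f,i}\,f$$
exists in $W^*(\mathcal C)$, where $\mathcal C=\bigcup_n\mathcal C_n$, and $\|N_i\|\le\rho(T_i)$. By (11) and Corollary 5.2,
$$\|(N_i)_f-c_{f,i}\|\le2^{-n},\qquad\rho((T_i)_f-c_{f,i})\le2^{-n}\qquad(f\in F_n,\ i\le n).$$

Let $g$ involve only the first $d$ variables, and take $n\ge d$. Expand $g$ about $c_f=(c_{f,1},\dots,c_{f,d})$. The Taylor coefficients are bounded independently of $f$ and $n$. By Corollary 3.3, there is a constant $K$ such that
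$$\rho\big(g(\mathbf T)_f-g(c_f)\big)\le K2^{-n},\qquad\|g(\mathbf N)_f-g(c_f)\|\le K2^{-n}.$$
Lemma 6.2 now applies to $g(\mathbf T)$ and $g(\mathbf N)$. ∎

### 6.3. Proof of Theorem A

Let $\tau$ be semifinite, and let $T_1,T_2,\ldots\in\mathcal K$ commute. A single operator or a finite family is covered by appending zeros.

*Step 1: cutting into finite blocks.* By Corollary 5.2, $\nu_{T_i}(\{|z|>R\})\to0$ as $R\to\infty$. Rescaling the $T_i$ does not affect the assertion, so we may assume that $\nu_{T_i}(\{|z|>1/i\})\le2^{-i}$. Then $\sum_i\nu_{T_i}(\{|z|>r\})$ is finite for every $r>0$ and tends to $0$ as $r\to\infty$.

For $j\in\mathbb Z$ put
$$p_j=\bigvee_iP(T_i,\{|z|>2^{-j}\}),\qquad f_j=p_{j+1}-p_j,\qquad p_\infty=\bigvee_jp_j.$$
The $p_j$ are jointly invariant by Theorem B, and they increase by the maximality shown in its proof. They have finite trace, and $\tau(p_j)\to0$ as $j\to-\infty$. In particular, $\sum_jf_j=p_\infty$.

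By Theorem B and Corollary 5.2, the compression of $T_i$ to $1-P(T_i,\{|z|>2^{-j}\})$ has $\rho\le2^{-j}$. Passing to smaller blocks gives
$$\rho((T_i)_{f_j})\le\rho((T_i)_{1-p_j})\le2^{-j}.\tag{12}$$
If $B\in\mathcal L$ leaves all the $p_j$ invariant, then
$$\beta(B_{p_j})=\sum_{l<j}\beta(B_{f_l}).\tag{13}$$
Indeed, by (B3), the sum over $k\le l<j$ differs from the left side by a measure of mass $\tau(p_k)$, and this tends to $0$ as $k\to-\infty$.

*Step 2: the normal operators.* Apply Proposition 6.3 in each corner $f_j\mathcal Mf_j$. This gives chains $\mathcal C^{(j)}$ and operators $N_{i,j}$ with $\|N_{i,j}\|\le2^{-j}$. Set
$$\mathcal C=\{0,p_\infty,1\}\cup\{p_j+q:j\in\mathbb Z,\ q\in\mathcal C^{(j)}\},\qquad N_i=\bigoplus_jN_{i,j},$$
with $N_i=0$ on $1-p_\infty$. The chain $\mathcal C$ is jointly invariant, and $N_i$ is affiliated with $W^*(\mathcal C)$. It is $\tau$-measurable because it is bounded on each $1-p_j$.

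Fix a polynomial $g=\sum_{\alpha\ne0}g_\alpha z^\alpha$. Put $T=g(\mathbf T)\in\mathcal K$, $N=g(\mathbf N)$ and $Q=T-N$. Then (a) holds. By (12) and Corollary 3.3,
$$\rho(T_{1-p_j})\le r_j,\qquad\|N(1-p_j)\|\le r_j,\qquad\text{where }r_j=\sum_\alpha|g_\alpha|2^{-j|\alpha|}.\tag{14}$$
Note that $r_j\to0$ as $j\to\infty$.

*Step 3: proof of (b).* Let $\Omega\subset\{|z|>r_j\}$ be a Borel set. Lemmas 4.2 and 4.3, formulas (13) and (14), and Proposition 6.3 give
$$\nu_T(\Omega)=\beta(T_{p_j})(\Omega)=\sum_{l<j}\beta(N_{f_l})(\Omega)=\tau(1_\Omega(N)).$$
Letting $j\to\infty$ proves the first part of (b). By (3),
$$\tau(\log^+(|N|/r))\le\tau(\log^+(|T|/r))<\infty\qquad(r>0).$$
Hence $N\in\mathcal K$, and so $Q\in\mathcal K$. The second part of (b) follows from the same inequality and the elementary formula
$$L_t(B)=\inf_{r>0}\big(t\log r+\tau(\log^+(|B|/r))\big).$$

*Step 4: proof of (c) and (d).* By (13) and Proposition 6.3, $\nu_{Q_{p_j}}=0$ for every $j$. Also $Q_{1-p_\infty}=T_{1-p_\infty}$, and (14) shows that this operator has $\rho=0$. Thus $\nu_{Q_{1-p_\infty}}=0$ by Lemma 4.3. Applying (4) twice, we obtain
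$$\nu_Q\le\nu_{Q_{p_\infty-p_j}}\qquad(j\in\mathbb Z).$$
By (3), for every $r>0$,
$$\int\log^+\frac{|z|}r\,d\nu_Q\le\int_0^\infty\log^+\frac{\mu_s(Q(p_\infty-p_j))}r\,ds.$$
By Lemma 2.1, the integrand on the right tends pointwise to $0$ as $j\to\infty$. It is dominated by the integrable function $\log^+(\mu_s(Q)/r)$. Therefore $\nu_Q=0$, and Theorem C gives (c) and (d). ∎
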